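\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
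\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[The values of derivation and automorphism length]{The values of derivation length and automorphism length of unital C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the derivation length and the automorphism length of separable unital C*-algebras. Lupini proved that these invariants differ by at most one half. We show that they are equal as soon as the algebra has an outer derivation, and we compute their common value from the primitive spectrum. The pairs of lengths that occur are exactly
\[
(0,0),\qquad (0,1/2),\qquad (\xi,\xi),
\]
where $\xi\geq 1$ is any countable fractional ordinal other than a limit ordinal. Each such pair $(\xi,\xi)$ is attained by an AF algebra whose irreducible representations have dimension at most two.
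\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Polish subgroup of a Polish group is approximated from above by a canonical transfinite chain of Polish subgroups. This construction goes back to Saint-Raymond \cite{SR}, Solecki \cite{Sol}, and Farah--Solecki \cite{FS}. The length of the chain, together with the Borel complexity of its last step, gives the \emph{phantom length}. It takes values in the set $\omega_1^{\Ph}$ of fractional ordinals $\alpha$, $\alpha+1/2$, and $\alpha+1/2+\varepsilon$, where $\alpha<\omega_1$. Applied to the inner derivations and the inner automorphisms of a separable unital C*-algebra $A$, it yields the \emph{derivation length} $\ell_\aut(A)$ and the \emph{automorphism length} $\ell_\Aut(A)$ studied by Lupini in \cite{L}.

The lowest values correspond to classical results. The algebras with $\ell_\aut(A)=0$, that is, with only inner derivations, were described by Elliott \cite{Ell} and Akemann--Pedersen \cite{AP}. By Kadison--Lance--Ringrose \cite{KLR}, the conditions $\ell_\aut(A)\leq1$ and $\ell_\Aut(A)\leq1$ are equivalent, and Somerset \cite{Som} characterized them by the finiteness of the connecting order of $\Prim(A)$. The main theorem of \cite{L} states that the two lengths agree unless
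\[
(\ell_\aut(A),\ell_\Aut(A))=(\alpha,\alpha+1/2)
\]
for an ordinal $\alpha$ that is neither $1$ nor a limit. It is also shown there that neither length can be a limit ordinal or $1/2+\varepsilon$. This leaves open whether the exceptional case occurs for some $\alpha\geq2$, which values above $1$ are attained, and how to compute them.

In this paper we answer these three questions. First, we prove that
\[
\ell_\Aut(A)=\ell_\aut(A)\quad\text{whenever $A$ has an outer derivation}
\]
(Theorem \ref{T:equality}). Second, we show that the set of all pairs $(\ell_\aut(A),\ell_\Aut(A))$ is
\[
\{(0,0),(0,1/2)\}\cup\{(\xi,\xi):\xi\in\omega_1^{\Ph},\ \xi\geq1,\ \xi\text{ is not a limit ordinal}\}
\]
(Theorem \ref{T:range}). Third, when $A$ has an outer derivation, we compute the common value $\ell$ from the topological space $\Prim(A)$. Starting from the diagonal of $\Prim(A)$ and alternating topological and transitive closure, one obtains a transfinite sequence of \emph{connecting relations}. For $\alpha\geq1$ we show that:
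\begin{itemize}
\item $\ell\leq\alpha$ if and only if the Glimm relation is a finite power of a connecting relation of index at most $\alpha$ (Theorem \ref{T:ordinal});
\item $\ell\leq\alpha+1/2$ if and only if the conclusion of the Gottschalk--Hedlund theorem holds at level $\alpha$ on the Fell compactification of $\Prim(A)$ (Theorem \ref{T:cocycle});
\item $\ell\leq\alpha+1/2+\varepsilon$ if and only if, at level $\alpha$, the space $\Prim(A)$ consists of uniformly bounded Glimm classes and of points within bounded distance of finitely many minimal sets (Theorem \ref{T:minimal}).
\end{itemize}

The classification of the complexity classes of Polish subgroups has recently been corrected in \cite{L2}: a $\bS_3$ Polish subgroup need not be $\bP_3$. This produces additional indices $\sigma+1/2-\varepsilon$ for successor ordinals $\sigma$. We prove that this phenomenon does not arise for inner derivations or inner automorphisms of separable unital C*-algebras, so the additional indices are not needed here. We also obtain the exact list of the complexity classes of $\Inn(A)$ in $\Aut(A)$ (Corollary \ref{C:classes}). Our arguments do not use the comparison theorem of \cite{L}, whose proof refers to the earlier form of that classification.

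The closest precedent for our method is \cite{Som}. The case $\alpha=1$ of Theorem \ref{T:ordinal} is due to Somerset, and so is the idea of building almost central elements from chains of closed sets. The alternation of the two closure operations is familiar in topological dynamics, where Salo \cite{Salo} realized processes of arbitrary countable length. Condition (4) of Theorem \ref{T:minimal} is modeled on the summable central sequences of \cite{AP}. The half-integer values come from the theorem of Gottschalk and Hedlund \cite[Theorem 14.11]{GH}; see \cite{Ren} for a groupoid version.

The rest of the paper has five sections. Section \ref{S:phantom} collects what we need about phantom length. Section \ref{S:connecting} introduces the connecting relations and their seminorms. Section \ref{S:comparison} proves that the two lengths are equal, and Section \ref{S:spectrum} computes them from the primitive spectrum. Section \ref{S:realization} constructs the examples and determines the range.

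\section{Phantom length}\label{S:phantom}

In this section we fix notation, prove two lemmas on Polish subgroups, and state the facts from \cite{L} that will be used. We refer to \cite{Kec} for descriptive set theory. Limit ordinals are understood to be nonzero.

\subsection{Phantom subgroups}

Let $N$ be a \emph{Polish subgroup} of a Polish group $G$. Thus $N$ carries a Polish group topology, necessarily unique, for which the inclusion is continuous. Neighborhoods in $N$ refer to this topology. Define
\[
G_0=\overline N,\qquad G_{\alpha+1}=\bigcap_V\bigl(N\overline V\cap\overline VN\bigr),\qquad G_\lambda=\bigcap_{\alpha<\lambda}G_\alpha\quad(\lambda\text{ limit}),
\]
where $V$ ranges over the identity neighborhoods of $N$ and $\overline V$ is the closure in $G_\alpha$. The following facts are from \cite[Section 2]{Sol} and \cite[Theorem 3.1]{FS}.
\begin{enumerate}
\item[(P1)] Each $G_\alpha$ is a Polish subgroup of $G$ in which $N$ is dense.
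\item[(P2)] The sets $\overline V\cap G_{\alpha+1}$ form a basis of identity neighborhoods of $G_{\alpha+1}$, and $G_\lambda$ has the projective limit topology.
\item[(P3)] $G_{\alpha+1}=N$ if and only if $N\in\bP_3(G_\alpha)$.
\end{enumerate}
We call the topology induced on $N$ by $G_\alpha$ the \emph{$\alpha$-topology}. By (P2), the closures in the $\alpha$-topology of the identity neighborhoods of $N$ form a basis at the identity for the $(\alpha+1)$-topology. By (P1), $G_\alpha=N$ if and only if the $\alpha$-topology is the Polish topology of $N$.

The set $\omega_1^{\Ph}$ is ordered by $\alpha<\alpha+1/2<\alpha+1/2+\varepsilon<\alpha+1$. The \emph{phantom length} $\ell$ of $G/N$ is determined by
\[
\ell\leq\alpha\Leftrightarrow G_\alpha=N,\qquad
\ell\leq\alpha+\tfrac12\Leftrightarrow N\in\bS_2(G_\alpha),\qquad
\ell\leq\alpha+\tfrac12+\varepsilon\Leftrightarrow N\in D(\bP_2)(G_\alpha).
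\]
Here $D(\bP_2)$ is the class of intersections of a $G_\delta$ set with an $F_\sigma$ set.

\subsection{Two lemmas on Polish subgroups}

\begin{lemma}\label{L:local}
Let $N$ be a Polish subgroup of $G$.
\begin{enumerate}
\item $N\in\bS_2(G)$ if and only if some identity neighborhood of $N$ is closed in $G$.
\item $N\in D(\bP_2)(G)$ if and only if $G_1=N$ and some identity neighborhood of $N$ is $G_\delta$ in $G$.
\end{enumerate}
In either case, when the conditions hold, such neighborhoods form a basis.
\end{lemma}

\begin{proof}
Suppose that $N=W\cap\bigcup_jC_j$, where the $C_j$ are closed and $W$ is $G_\delta$, with $W=G$ in case (1). By (P3) we have $G_1=N$, so the identity neighborhoods $V$ with $V=\overline V\cap N$ form a basis. By the Baire category theorem and a translation, we can assume that some $C_j\cap N$ is an identity neighborhood. Every $V\subseteq C_j$ as above equals $\overline V\cap W$. This proves the forward implications and the last assertion.

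For the converses, note that $N=\bigcup_jx_jV$ for every identity neighborhood $V$ and a suitable sequence $(x_j)$ in $N$. This settles (1). In (2), choose $V=\overline V\cap N$ inside the given $G_\delta$ neighborhood. Then $V$ is $G_\delta$, and $N$ is the difference of the $F_\sigma$ sets $\bigcup_jx_j\overline V$ and $\bigcup_jx_j(\overline V\setminus V)$.
\end{proof}

\begin{lemma}\label{L:summable}
Let $N\in\bS_3(G)$ be a Polish subgroup. There is an identity neighborhood $V$ of $N$ with the following property. If $(g_n)$ is a sequence of commuting elements of $N$ such that $g_n\to1$ in $G$ and $\prod_{n\in I}g_n\in V$ for every finite $I\subseteq\N$, then $g_n\to1$ in $N$.
\end{lemma}

\begin{proof}
Some $G_\delta$ subset $W$ of $G$ is contained in $N$ and is nonmeager in $N$. Hence there are a nonempty open $U\subseteq N$ and an open identity neighborhood $V$ such that $W$ is comeager in $UV$.

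Let $(g_n)$ be as in the statement, and suppose that it does not converge to $1$ in $N$. After passing to a subsequence, no $g_n$ belongs to a fixed identity neighborhood $V'$ of $N$. After passing to a further subsequence, the products $\Psi(t)=\prod_ng_n^{t_n}$ converge uniformly in $t\in\{0,1\}^\N$ with respect to a complete metric on $G$. Thus $\Psi:\{0,1\}^\N\to G$ is continuous.

By the Baire category theorem there is $x\in U$ such that $x\Psi(t)\in W$ for all finitely supported $t$. Then $\{t:x\Psi(t)\in W\}$ is a dense $G_\delta$ set, so $\Psi^{-1}(N)$ is comeager. Cover $N$ by countably many open sets $O\subseteq N$ with $O^{-1}O\subseteq V'$. These are Borel in $G$ by the Lusin--Souslin theorem, so some $\Psi^{-1}(O)$ is comeager in a cylinder. For large $n$, changing the $n$-th coordinate is a homeomorphism of this cylinder. Hence $\Psi^{-1}(O)$ contains two points that differ exactly at $n$. This gives $g_n\in O^{-1}O\subseteq V'$, a contradiction.
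\end{proof}

\subsection{Derivations and automorphisms}

Let $A$ be a nonzero separable unital C*-algebra with center $Z$, and let $\aut(A)$ be its space of *-derivations. Through $a\mapsto\ad(ia)$ we identify the space $\inn(A)$ of inner *-derivations with the Banach space $A_\sa/Z_\sa$, whose norm is $\|a\|_\inn=\dist(a,Z)$. Let $\Ph^1\aut(A)$ be the closure of $\inn(A)$ in the operator norm. The chain associated with $\inn(A)\subseteq\Ph^1\aut(A)$ is denoted by $(\Ph^{1+\alpha}\aut(A))_{\alpha<\omega_1}$. One sets $\ell_\aut(A)=0$ if $\aut(A)=\inn(A)$. Otherwise $\ell_\aut(A)=1+\xi$, where $\xi$ is the phantom length of $\Ph^1\aut(A)/\inn(A)$.

The group $\Inn(A)\cong U(A)/U(Z)$ is a Polish subgroup of $\Aut(A)$, which has the topology of pointwise convergence. The associated chain is $(\Ph^\alpha\Aut(A))_{\alpha<\omega_1}$, and the phantom length is $\ell_\Aut(A)$. The following is \cite[Lemma 7.2, Theorems 8.3 and 8.4]{L}.

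\begin{theorem}\label{T:known}
Let $A$ be a separable unital C*-algebra.
\begin{enumerate}
\item $\Ph^1\Aut(A)$ is the norm-closure of $\Inn(A)$, with the norm topology.
\item $\ell_\Aut(A)=0$ if and only if $A$ has continuous trace.
\item The conditions $\ell_\aut(A)=0$, $\ell_\Aut(A)\leq1/2$, and $\Inn(A)\in\bS_3(\Aut(A))$ are equivalent.
\end{enumerate}
\end{theorem}

\section{Connecting relations}\label{S:connecting}

In this section we attach seminorms on $A$ to relations on $\Prim(A)$ and prove an approximation result for them. Compact spaces are not assumed to be Hausdorff, and separability is not used in this section.

\subsection{Tolerances}

A \emph{tolerance} on a compact space $X$ is a reflexive symmetric relation $F$ that is closed in $X\times X$. We write $F[K]$ for the set of points related to some point of $K$, and $F^n$ for the $n$-fold composition, with $F^0$ the diagonal $\Delta$. Projections along compact spaces are closed maps. Together with the tube lemma, this gives the following facts.
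\begin{enumerate}
\item[(T1)] $F^n$ is a tolerance for $n\geq1$, and $F[K]$ is closed for every compact $K$.
\item[(T2)] Compact sets $K,L$ with $F[K]\cap L=\varnothing$ have disjoint open neighborhoods.
\end{enumerate}
A \emph{scale} is a countable upward directed family $\cF$ of tolerances such that $F^2$ is contained in a member of $\cF$ for each $F\in\cF$. The union of a scale is an equivalence relation.

\begin{definition}
Let $R$ be a tolerance on a compact space. Set $R_1=R$ and, recursively for $1\leq\alpha<\omega_1$,
\[
\cF_\alpha=\{R_\beta^n:\beta\leq\alpha\text{ a successor},\ n\geq1\},\qquad E_\alpha=\bigcup\cF_\alpha,\qquad R_{\alpha+1}=\overline{E_\alpha}.
\]
We call the $R_\beta$ the \emph{connecting relations}. We let $R_\infty$ be the smallest closed equivalence relation containing $R$. A set $C$ is \emph{$\alpha$-bounded} if $C\times C\subseteq F$ for some $F\in\cF_\alpha$.
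\end{definition}

The $R_\beta$ form an increasing family of tolerances contained in $R_\infty$, and each $\cF_\alpha$ is a scale. For a unital C*-algebra $A$ we take $X=\Prim(A)$ and $R=\overline\Delta$. Thus two primitive ideals are $R_1$-related when they have no disjoint neighborhoods. This is the relation that defines the connecting order in \cite{Som}.

\subsection{Seminorms}

For $a\in A$ and $P\in X$, let $a_P$ be the image of $a$ in $A/P$. If $a$ is self-adjoint, let $M_a(P)$ and $m_a(P)$ be the maximum and the minimum of the spectrum of $a_P$. We use the following standard facts \cite[Sections 3.1 and 3.3]{Dix}. The space $X$ is compact, and every point has a basis of compact neighborhoods. The function $P\mapsto\|a_P\|$ is lower semicontinuous, and the sets $\{P:\|a_P\|\geq t\}$ are compact. The last two assertions therefore hold for $M_a$ and $-m_a$ as well.

For a reflexive symmetric relation $F$ on $X$, define a seminorm on $A$ by
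\[
p_F(a)=\sup_{(P,Q)\in F}\ \min_{\lambda\in\C}\ \max\{\|a_P-\lambda\|,\|a_Q-\lambda\|\}.
\]
The minimum is the distance from $a$ to the scalars in $A/(P\cap Q)$. For $a\in A_\sa$,
\begin{equation}\label{E:sa}
2p_F(a)=\sup_{(P,Q)\in F}\bigl(M_a(P)-m_a(Q)\bigr).
\end{equation}
We also have
\begin{equation}\label{E:basic}
p_{\overline F}=p_F,\qquad p_{F^n}\leq np_F,\qquad \|\ad(a)\|=2p_{R_1}(a).
\end{equation}
For the first identity, the minimum can be taken over a compact disc, so it is lower semicontinuous in $(P,Q)$. For the second, let $\lambda_1,\dots,\lambda_n$ be optimal scalars for the steps of an $F$-chain. Then $|\lambda_i-\lambda_{i+1}|\leq2p_F(a)$, and $(\lambda_1+\lambda_n)/2$ serves for the endpoints. Finally, Stampfli's formula $\|\ad(T)\|=2\dist(T,\C)$ on $B(H)$ \cite{Sta} and the Kaplansky density theorem, applied in each irreducible representation, give $\|\ad(a)\|=2p_\Delta(a)=2p_{R_1}(a)$.

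\subsection{Separation and insertion}

The next two lemmas are quantitative forms of Urysohn's lemma and of the Kat\v{e}tov--Tong insertion theorem; compare \cite{Som}.

\begin{lemma}\label{L:urysohn}
Let $F$ be a tolerance on $X$, let $n\geq1$, and let $K,L\subseteq X$ be compact with $F^{2n}[K]\cap L=\varnothing$. There is a positive contraction $c\in A$ such that $c_P=0$ on $K$, $c_P=1$ on $L$, and $p_F(c)\leq1/(2n)$.
\end{lemma}

\begin{proof}
For $0\leq i<n$ we construct closed sets $K_i$ disjoint from $F^{2(n-i)-1}[L]$, starting with $K_0=F[K]$. Given $K_i$, use (T2) to find an open $U_i\supseteq K_i$ whose closure is disjoint from $F^{2(n-i)-2}[L]$. If $i<n-1$, put $K_{i+1}=F[\overline{U_i}]$.

The ideals corresponding to the disjoint closed sets $K_i$ and $X\setminus U_i$ have sum $A$. Hence there is a positive contraction $c_i$ that is $0$ on $K_i$ and $1$ outside $U_i$. Let $c$ be the average of $c_0,\dots,c_{n-1}$. It is $0$ on $K$ and $1$ on $L$.

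Let $(P,Q)\in F$. If neither point lies in any $U_i$, then $c$ is $1$ at both. Otherwise, let $i$ be least such that one of them lies in $U_i$. Then $c_j$ is $1$ at both points for $j<i$, and $0$ at both points for $j>i$. So the spectra of $c_P$ and $c_Q$ lie in $[i/n,(i+1)/n]$.
\end{proof}

\begin{lemma}\label{L:insertion}
Let $F$ be a tolerance on $X$, and let $g,h:X\to[-r,r]$ be such that all the sets $\{g\geq t\}$ and $\{h\leq t\}$ are compact. Suppose that $\theta>0$, $n\geq1$, and $g(P)-h(Q)<\theta$ for all $(P,Q)\in F^{2n}$. There is $c\in A_\sa$ such that
\[
g(P)-\theta\leq c_P\leq h(P)+\theta\quad(P\in X),\qquad p_F(c)\leq\frac{2r+\theta}{2n}.
\]
\end{lemma}

\begin{proof}
Put $t_j=-r+j\theta$. For $1\leq j\leq\lceil2r/\theta\rceil$, Lemma \ref{L:urysohn} gives a positive contraction $c_j$ that is $0$ on $\{h\leq t_{j-1}\}$ and $1$ on $\{g\geq t_j\}$, with $p_F(c_j)\leq1/(2n)$. At a point $P$, at least $\lfloor(g(P)+r)/\theta\rfloor$ of the $c_j$ equal $1$, and at most $\lceil(h(P)+r)/\theta\rceil$ are nonzero. So $c=-r+\theta\sum_jc_j$ is as required.
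\end{proof}

\begin{corollary}\label{C:approx}
Let $F$ be a tolerance contained in an equivalence relation $E$ on $X$. If $a\in A_\sa$ and $p_E(a)<r$, then for every $\eta>0$ there is $c\in A_\sa$ with $\|a-c\|<r$ and $p_F(c)<\eta$.
\end{corollary}

\begin{proof}
Put $s=p_E(a)$, $g=M_a-s$, and $h=m_a+s$. By \eqref{E:sa}, $g(P)\leq h(Q)$ for $(P,Q)\in E$. Apply Lemma \ref{L:insertion} with $0<\theta<r-s$ and $n$ large. The resulting $c$ satisfies $\|a_P-c_P\|\leq s+\theta$ for all $P$.
\end{proof}

\subsection{Glimm classes}

Two primitive ideals are \emph{Glimm equivalent} if $z_P=z_Q$ for all $z\in Z$. The Glimm classes are thus the fibers of a continuous map from $X$ to the spectrum of $Z$. The following facts are essentially known (see \cite{Som} for the distance formula), and we include short proofs.

\begin{lemma}\label{L:glimm}
Let $a\in A_\sa$.
\begin{enumerate}
\item $\dist(a,Z)=p_{R_\infty}(a)$, and $R_\infty$ is Glimm equivalence.
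\item Let $C$ be a Glimm class, and let $S$ be the union of the spectra of $a_P$ for $P\in C$. If $[s,t]$ is disjoint from $S$ and $S$ has points on both sides of it, then $t-s\leq2p_{R_1}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $p=p_{R_\infty}$. Glimm equivalence is closed, so it contains $R_\infty$. Hence $p$ vanishes on $Z$, and $p(a)\leq\dist(a,Z)$. Now let $p(a)<r$ and $\eta>0$. Repeated use of Corollary \ref{C:approx} with $F=E=R_\infty$ gives $c_k\in A_\sa$ such that
\[
\|a-c_0\|<r,\qquad p(c_k)<2^{-k}\eta,\qquad\|c_k-c_{k+1}\|<2^{-k}\eta.
\]
Their limit $z$ satisfies $p(z)=0$, so it is central, and $\|a-z\|<r+2\eta$. This proves the formula. If $(P,Q)\notin R_\infty$, Lemma \ref{L:urysohn} gives $c$ with $c_P=0$, $c_Q=1$, and $p(c)\leq1/4$. A central element at distance less than $1/2$ from $c$ separates $P$ and $Q$.

(2) Suppose that $t-s>2p_{R_1}(a)$. Let $\phi:\R\to[0,1]$ be continuous and equal to $1$ exactly on $[s,t]$. The set $K=\{P:\|\phi(a)_P\|\geq1\}$ is compact and disjoint from $C$. So $U=X\setminus R_\infty[K]$ is an open union of Glimm classes containing $C$. It is the disjoint union of the open sets $U_-=U\cap\{m_a<s\}$ and $U_+=U\cap\{M_a>t\}$, both of which meet $C$. Removing $U_-\times U_+$ and $U_+\times U_-$ from $R_\infty$ gives a strictly smaller closed equivalence relation. It contains $\overline\Delta$, which contradicts the definition of $R_\infty$.
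\end{proof}

\section{Comparison}\label{S:comparison}

In this section we show that the same seminorms describe the phantom topologies on $\inn(A)$ and on $\Inn(A)$, and we deduce the equality of the lengths. From now on $A$ is separable and unital.

\subsection{The phantom topologies}

If $F\subseteq R_\infty$, then $p_F(a+z)=p_F(a)$ for $z\in Z$, and $p_F(zu)=p_F(u)$ for $z\in U(Z)$. Hence $p_F$ is well defined on both $\inn(A)$ and $\Inn(A)$.

\begin{proposition}\label{P:topology}
Let $1\leq\alpha<\omega_1$.
\begin{enumerate}
\item The topology induced on $\inn(A)$ by $\Ph^\alpha\aut(A)$ is generated by the seminorms $p_F$ for $F\in\cF_\alpha$.
\item The sets $\{\Ad(u):p_F(u)<\eta\}$, for $F\in\cF_\alpha$ and $\eta>0$, form a basis at the identity for the topology induced on $\Inn(A)$ by $\Ph^\alpha\Aut(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\alpha=1$, use \eqref{E:basic}, Theorem \ref{T:known}(1), and $\|\Ad(u)-\mathrm{id}\|=\|\ad(u)\|$. Limit stages follow from (P2). Assume both statements at $\alpha$, and put
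\[
p=p_{R_{\alpha+1}}=p_{E_\alpha}=\sup_{F\in\cF_\alpha}p_F.
\]
By \eqref{E:basic}, each $p_F$ with $F\in\cF_{\alpha+1}$ is bounded by a multiple of $p$. So it suffices to show that $p$ defines the topologies at stage $\alpha+1$. Closures below are taken in $\inn(A)$ or $\Inn(A)$, with the topologies of stage $\alpha$.

(1) Let $B_r$ be the open ball of radius $r$ in $\inn(A)$. The seminorm $p$ is lower semicontinuous at stage $\alpha$ and bounded by $\|\cdot\|_\inn$, so $\overline{B_r}\subseteq\{p\leq r\}$. Corollary \ref{C:approx} with $E=E_\alpha$ gives $\{p<r\}\subseteq\overline{B_r}$. Now apply (P2).

(2) Let $V_r=\{\Ad(v):\|v-1\|<r\}$. By (P2) it is enough to prove that, for $0<r\leq1/4$,
\[
\overline{V_r}\subseteq\{p\leq r\}\quad\text{and}\quad\{p<r\}\subseteq\overline{V_{4r}}.
\]
Let $F\in\cF_\alpha$ and $0<\eta<1/4$. If $\Ad(u)\in\overline{V_r}$, we can write $u=vw$ with $\|v-1\|<r$ and $p_F(w)<\eta$. Then $p_F(u)\leq\|u-w\|+p_F(w)<r+\eta$. This gives the first inclusion.

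Suppose that $p(u)<r$. Applying Corollary \ref{C:approx} to the real and imaginary parts of $u$, we get $c\in A$ with $\|u-c\|<2r$ and $p_F(c)<\eta$. Then $c$ is invertible and $\||c|-1\|<2r$. So the unitary $w=c|c|^{-1}$ satisfies $\|u-w\|<4r$. For $(P,Q)\in F$, work in $A/(P\cap Q)$ and choose $\lambda\in\C$ with $\|c-\lambda\|<\eta$ there. Then $\||c|-|\lambda|\|<\eta$, so $|\lambda|\geq1/4$ and $\||\lambda|w-\lambda\|<2\eta$. It follows that $p_F(w)\leq8\eta$. Since $\Ad(u)=\Ad(uw^*)\Ad(w)$ and $\Ad(uw^*)\in V_{4r}$, and since $F$ and $\eta$ are arbitrary, $\Ad(u)\in\overline{V_{4r}}$.
\end{proof}

\subsection{Equality of the lengths}

\begin{lemma}\label{L:exp}
If $a,b\in A_\sa$ have norm at most $1/20$, then for every tolerance $F$,
\[
p_F(e^{ia}e^{-ib})\leq p_F(a-b)\leq4p_F(e^{ia}e^{-ib}).
\]
\end{lemma}

\begin{proof}
We compare distances to the scalars in a quotient $A/(P\cap Q)$. Put $u=e^{ia}e^{-ib}$. For $t\in\R$,
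\[
\|u-e^{it}\|=\|e^{ia}-e^{i(b+t)}\|\leq\|a-b-t\|,
\]
which gives the first inequality. For the second, choose $e^{it}$ in the spectrum of $u$. Since $u$ is normal, $\|u-e^{it}\|\leq2\dist(u,\C)$. Since $\|u-1\|\leq1/10$, we can take $|t|\leq1/5$. Then $x=a$ and $y=b+t$ have norm at most $1/4$, and the power series gives
\[
\|e^{ix}-e^{iy}-i(x-y)\|\leq(e^{1/4}-1)\|x-y\|\leq\tfrac12\|x-y\|.
\]
Hence $\|a-b-t\|\leq2\|u-e^{it}\|\leq4\dist(u,\C)$.
\end{proof}

\begin{theorem}\label{T:equality}
For every separable unital C*-algebra $A$,
\[
\max\{1,\ell_\aut(A)\}=\max\{1,\ell_\Aut(A)\}.
\]
If $A$ has an outer derivation, then $\ell_\aut(A)=\ell_\Aut(A)$.
\end{theorem}

\begin{proof}
Fix $\alpha\geq1$. We first show that
\begin{equation}\label{E:rank}
\Ph^\alpha\aut(A)=\inn(A)\quad\Longleftrightarrow\quad\Ph^\alpha\Aut(A)=\Inn(A).
\end{equation}
Assume the left-hand side. By Proposition \ref{P:topology}(1), there are $F\in\cF_\alpha$ and $\kappa>0$ with $\dist(a,Z)\leq\kappa p_F(a)$ on $A_\sa$. Hence $\dist(u,Z)\leq2\kappa p_F(u)$ for every unitary $u$. By polar decomposition in $Z$, $p_F(u_j)\to0$ implies $\dist(u_j,U(Z))\to0$. By Proposition \ref{P:topology}(2), $\Ph^\alpha\Aut(A)$ induces the Polish topology on $\Inn(A)$, so the two groups are equal.

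If the left-hand side fails, there are $a_j\in A_\sa$ such that $\|a_j\|\leq1/20$, $\|a_j\|_\inn=1/40$, and $p_F(a_j)\to0$ for all $F\in\cF_\alpha$. By Lemma \ref{L:exp}, $\Ad(e^{ia_j})\to\mathrm{id}$ in $\Ph^\alpha\Aut(A)$. By the same lemma and Lemma \ref{L:glimm}(1),
\[
\dist(e^{ia_j},U(Z))\geq p_{R_\infty}(e^{ia_j})\geq1/160.
\]
So this sequence does not converge to the identity in $\Inn(A)$. This proves \eqref{E:rank}.

Let $B$ be the image in $\inn(A)$ of $\{a\in A_\sa:\|a\|\leq1/20\}$, and define $\Phi:B\to\Inn(A)$ by $\Phi(a)=\Ad(e^{ia})$. For the Polish topologies, $\Phi$ is continuous and, by functional calculus, maps zero neighborhoods to identity neighborhoods.

Now give $B$ and $\Phi(B)$ the two-sided uniformities inherited from $\Ph^\alpha\aut(A)$ and $\Ph^\alpha\Aut(A)$. Since $p_F(uv^*)=p_F(v^*u)$, Proposition \ref{P:topology} and Lemma \ref{L:exp} show that $\Phi:B\to\Phi(B)$ is a uniform isomorphism. Polish groups are complete in the two-sided uniformity, so $\Phi$ extends to a homeomorphism between the closures of $B$ and $\Phi(B)$. Consequently a set $V\subseteq B$ is closed, respectively $G_\delta$, in $\Ph^\alpha\aut(A)$ if and only if $\Phi(V)$ is so in $\Ph^\alpha\Aut(A)$.

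By Lemma \ref{L:local}(1), one length is at most $\alpha+1/2$ if and only if the other is. By Lemma \ref{L:local}(2) and \eqref{E:rank} at $\alpha+1$, the same holds for $\alpha+1/2+\varepsilon$. Together with \eqref{E:rank}, this proves the first assertion. If $A$ has an outer derivation, then $\ell_\aut(A)\geq1$ by definition, and $\ell_\Aut(A)\geq1$ by Theorem \ref{T:known}(3).
\end{proof}

\section{Length and the primitive spectrum}\label{S:spectrum}

In this section we compute $\ell(A):=\max\{1,\ell_\aut(A)\}$ from $X=\Prim(A)$. We fix an ordinal $1\leq\alpha<\omega_1$.

\subsection{Ordinal bounds}

\begin{theorem}\label{T:ordinal}
One has $\ell(A)\leq\alpha$ if and only if $R_\infty\in\cF_\alpha$. In particular, $\ell(A)$ is not a limit ordinal.
\end{theorem}

\begin{proof}
By Proposition \ref{P:topology} and Lemma \ref{L:glimm}, $\ell(A)\leq\alpha$ if and only if $p_{R_\infty}\leq\kappa p_F$ on $A_\sa$ for some $F\in\cF_\alpha$ and $\kappa>0$. This holds if $R_\infty\in\cF_\alpha$. Conversely, assume the inequality and let $n>\kappa$. If $(P,Q)\in R_\infty\setminus F^{2n}$, then Lemma \ref{L:urysohn} gives $c$ with $p_{R_\infty}(c)\geq1/2$ and $p_F(c)\leq1/(2n)$, which is impossible. So $R_\infty=F^{2n}\in\cF_\alpha$. The last assertion, first proved in \cite{L}, follows since $\cF_\lambda=\bigcup_{\beta<\lambda}\cF_\beta$ for limit $\lambda$.
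\end{proof}

\subsection{Minimal sets}

\begin{definition}\label{D:minimal}
Let $X$ be a compact space with a tolerance $R$. A nonempty closed set $L\subseteq X$ is \emph{$\alpha$-minimal} if for every open set $O$ that meets $L$ there is $F\in\cF_\alpha$ with $L\subseteq F[O\cap L]$.

The space $X$ is \emph{almost $\alpha$-minimal} if there are $F\in\cF_\alpha$ and $\alpha$-minimal sets $L_1,\dots,L_k$, with $k\geq0$, such that every $R_\infty$-class $C$ satisfies
\[
C\times C\subseteq F\quad\text{or}\quad C\subseteq F[L_1\cup\dots\cup L_k].
\]
\end{definition}

An $\alpha$-minimal set $L$ satisfies $L\times L\subseteq\overline{E_\alpha}=R_{\alpha+1}$. In particular, it lies in a single $R_\infty$-class.

\begin{theorem}\label{T:minimal}
The following assertions are equivalent:
\begin{enumerate}
\item $\ell(A)\leq\alpha+1/2+\varepsilon$;
\item $\inn(A)$ is $\bS_3$ in $\Ph^\alpha\aut(A)$;
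\item $\Inn(A)$ is $\bS_3$ in $\Ph^\alpha\Aut(A)$;
\item if $(a_n)$ is a sequence of pairwise orthogonal positive contractions in $A$ such that $p_F(a_n)\to0$ for all $F\in\cF_\alpha$, then $\dist(a_n,Z)\to0$;
\item $\Prim(A)$ is almost $\alpha$-minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:equality}, (1) implies (2) and (3).

\smallskip
(2) or (3)$\Rightarrow$(4). All finite sums of distinct terms of $(a_n)$ are contractions. For sufficiently small $r>0$, Proposition \ref{P:topology} and Lemma \ref{L:exp} show that Lemma \ref{L:summable} applies to $g_n=\ad(ira_n)$ in case (2), and to $g_n=\Ad(e^{ira_n})$ in case (3). In the first case we get $\dist(a_n,Z)\to0$ directly. In the second we get $p_{R_\infty}(e^{ira_n})\to0$, and we conclude by Lemmas \ref{L:exp} and \ref{L:glimm}.

\smallskip
(4)$\Rightarrow$(5). Fix a cofinal sequence $(F_n)_{n\geq0}$ in $\cF_\alpha$ with $F_n^2\subseteq F_{n+1}$. We use (4) in the following form.
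\begin{itemize}
\item[$(*)$] There are no points $P_n$ and pairwise disjoint open sets $U_n\supseteq F_n[P_n]$ such that $F_n[P_n]\neq R_\infty[P_n]$ for all $n$.
\end{itemize}
Indeed, given such points and sets, pick $Q_n\in R_\infty[P_n]\setminus F_n[P_n]$. For $n\geq1$ we have $F_n^{2n}\subseteq F_{2n}$. So Lemma \ref{L:urysohn} gives a positive contraction $a_n$ that is $1$ at $P_{2n}$ and $0$ on $(X\setminus U_{2n})\cup\{Q_{2n}\}$, with $p_{F_n}(a_n)\leq1/(2n)$. The $a_n$ are pairwise orthogonal and $\dist(a_n,Z)\geq1/2$, contrary to (4).

\emph{Step 1: reduction to finitely many classes.} For some $n$, all but finitely many Glimm classes $C$ satisfy $C\times C\subseteq F_n$. Otherwise there are distinct classes $C_n$ with $C_n\times C_n\not\subseteq F_{n+1}$. The spectrum of $Z$ is metrizable, so after passing to a subsequence they have pairwise disjoint open neighborhoods. Any points $P_n\in C_n$ then contradict $(*)$.

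Increasing $n$, we can assume that none of the exceptional classes is $\alpha$-bounded. Let $X'$ be their union, which is closed. We may assume that $X'\neq\varnothing$, and we have to cover it by a set $F_m[L_1\cup\dots\cup L_k]$. We now work in $X'$ with its relative topology. For open $V\subseteq X'$, put
\[
\Int_nV=\{P\in X':F_n[P]\subseteq V\}=X'\setminus F_n[X'\setminus V].
\]
This set is open, the operation $\Int_n$ preserves finite intersections, and $\Int_{n+1}V\subseteq\Int_n\Int_nV$. We claim:
\begin{itemize}
\item[$(**)$] There are no pairwise disjoint open sets $U_n\subseteq X'$ with $\Int_{n+1}U_n\neq\varnothing$ for all $n$.
\end{itemize}
Otherwise pick $P_n\in\Int_{n+1}U_n$. By (T2), the sets $F_n[P_n]$ and $X'\setminus U_n$ have disjoint open neighborhoods $O_n$ and $O_n'$ in $X$. The sets $O_n\cap\bigcap_{j<n}O_j'$ are pairwise disjoint open neighborhoods of the sets $F_n[P_n]$. Since the class of $P_n$ is not $\alpha$-bounded, this contradicts $(*)$.

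\emph{Step 2: construction of minimal sets.} Call a filter $\cV$ of nonempty open subsets of $X'$ \emph{deep} if it is closed under every $\Int_n$. If $O$ is open and all the sets $\Int_nO$ are nonempty, they generate a deep filter containing $O$. By Zorn's lemma it extends to a maximal deep filter. Let $\cV$ be any maximal deep filter and put $L=\bigcap_{V\in\cV}\overline V$. This set is nonempty by compactness. We show that it is $\alpha$-minimal.

Let $O$ be an open set that meets $L$, and choose a compact $K\subseteq O$ whose interior meets $L$. Then $K$ meets every member of $\cV$, so $O'=X'\setminus F_0[K]$ is not in $\cV$. By maximality, there are $n$ and $V_0\in\cV$ with $V_0\cap\Int_nO'=\varnothing$. Hence $V_0\subseteq F_{n+1}[K]$, and for every $V\in\cV$,
\[
V_0\cap\Int_{n+1}V\subseteq F_{n+1}[K\cap\overline V].
\]
The left-hand side is in $\cV$ and the right-hand side is closed, so the latter contains $L$. For $P\in L$, the sets $F_{n+1}[P]\cap K\cap\overline V$ thus form a downward directed family of nonempty closed subsets of $K$. Their intersection is nonempty, so $P\in F_{n+1}[K\cap L]$. This proves minimality.

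Moreover, $V\subseteq F_n[L]$ for some $V\in\cV$ and some $n$. If not, we construct a decreasing sequence $(V_n)$ in $\cV$, starting with $X'$. Given $V_n$, pick $P\in\Int_{n+1}V_n$ outside $F_{n+1}[L]$. The compact set $F_{n+1}[P]$ is disjoint from $L$, hence from $\overline{V_{n+1}}$ for some $V_{n+1}\subseteq V_n$ in $\cV$. The sets $U_n=V_n\setminus\overline{V_{n+1}}$ contradict $(**)$.

\emph{Step 3: finitely many minimal sets suffice.} Suppose that no set $F_m[L_1\cup\dots\cup L_k]$ with $\alpha$-minimal $L_i$ covers $X'$. We construct $\alpha$-minimal sets $L_i$ and pairwise disjoint open sets $V_i$ such that $V_i$ belongs to a deep filter and $V_i\subseteq F_n[L_i]$ for large $n$. Given the first $k$ of them, choose $n$ that works for all $i\leq k$, and put $O=X'\setminus F_n[L_1\cup\dots\cup L_k]$. By assumption every $\Int_mO$ is nonempty. Step 2, applied to a maximal deep filter containing $O$, provides $L_{k+1}$ and $V_{k+1}\subseteq O$. The sequence $(V_i)$ contradicts $(**)$.

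\smallskip
(5)$\Rightarrow$(1). Let $F$ and $L_1,\dots,L_k$ be as in Definition \ref{D:minimal}. Define a seminorm on $A_\sa$ by
\[
\nu(a)=\sum_{i=1}^k\Bigl(\sup_{L_i}M_a-\inf_{L_i}m_a\Bigr).
\]
We have $\nu\leq2kp_{R_{\alpha+1}}$, so $\nu$ is defined on $\inn(A)$. If a Glimm class $C$ is contained in $F[L_1\cup\dots\cup L_k]$, the spectra of $a_P$ for $P\in C$ lie in a union of $k$ intervals of total length at most $\nu(a)+4kp_F(a)$. Lemma \ref{L:glimm}(2) bounds each gap in the union of these spectra by $2p_F(a)$. On any other class the spectra lie in one interval of length $2p_F(a)$. By Lemma \ref{L:glimm}(1),
\begin{equation}\label{E:nu}
2\|a\|_\inn\leq\nu(a)+(6k+2)p_F(a).
\end{equation}
Thus $p_{R_{\alpha+1}}$ is equivalent to $\|\cdot\|_\inn$, and $\Ph^{\alpha+1}\aut(A)=\inn(A)$.

Next, for every $a\in A_\sa$ and $\eta>0$ there is $F'\in\cF_\alpha$ such that
\begin{equation}\label{E:additive}
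\nu(a+d)\geq\nu(a)+\nu(d)-2k\eta-4kp_{F'}(d)\qquad(d\in A_\sa).
\end{equation}
To see this, note that $O=\{M_a>\sup_{L_i}M_a-\eta\}$ is open and meets $L_i$. For $F'$ large enough, every $P\in L_i$ is therefore $F'$-related to some $Q\in O\cap L_i$. Then
\[
M_{a+d}(Q)\geq M_a(Q)+m_d(Q)\geq\sup_{L_i}M_a-\eta+M_d(P)-2p_{F'}(d).
\]
Take the supremum over $P$, do the same for $-a$ and $-d$, and sum over $i$.

Let $B$ be the unit ball of $\inn(A)$, fix $\eta>0$, and put $D_j=\{b\in B:\nu(b)\leq j\eta\}$. For $a\in B$, let $j(a)$ be the least integer $j\geq0$ with $a\in D_j$. It takes finitely many values. By \eqref{E:additive}, $a$ has an open neighborhood $O_a$ in $\Ph^\alpha\aut(A)$ such that all $b\in O_a\cap\inn(A)$ satisfy
\[
\nu(b-a)\leq\nu(b)-\nu(a)+\eta\quad\text{and}\quad(6k+2)p_F(b-a)\leq\eta.
\]
If also $b\in D_{j(a)}$, then $\nu(b-a)\leq2\eta$, so $\|b-a\|_\inn\leq2\eta$ by \eqref{E:nu}. Taking closures in $\Ph^\alpha\aut(A)$, set
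\[
W_\eta=\bigcup_j\Bigl(\overline{D_j}\cap\bigcup_{j(a)=j}O_a\Bigr).
\]
This is a finite union of locally closed sets, so it is $G_\delta$. It satisfies $B\subseteq W_\eta\subseteq\inn(A)+\overline{2\eta B}$. Hence $W=\bigcap_{m\geq1}W_{1/m}$ is a $G_\delta$ set with
\[
B\subseteq W\subseteq\Ph^{\alpha+1}\aut(A)=\inn(A).
\]
Lemma \ref{L:local}(2) now gives (1).
\end{proof}

\subsection{Bounded cocycles}

Given a scale $\cF$ on $\Prim(A)$, we say that $A_\sa$ is \emph{boundedly complete} if every norm-bounded sequence that is Cauchy for the seminorms $(p_F)_{F\in\cF}$ has a limit in $A_\sa$ for these seminorms. By Proposition \ref{P:topology} and Lemma \ref{L:local}(1),
\begin{equation}\label{E:complete}
\ell(A)\leq\alpha+1/2\quad\Longleftrightarrow\quad A_\sa\text{ is boundedly complete for }\cF_\alpha.
\end{equation}
Indeed, both sides say that the closure in $\Ph^\alpha\aut(A)$ of the unit ball of $\inn(A)$ is contained in $\inn(A)$.

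\begin{definition}
Let $\cF$ be a scale on a compact Hausdorff space $Y$. A \emph{cocycle} is a function $c:\bigcup\cF\to\R$ that is continuous on each $F\in\cF$ and satisfies $c(x,y)+c(y,z)=c(x,z)$. The pair $(Y,\cF)$ has the \emph{Gottschalk--Hedlund property} if every bounded cocycle has the form $c(x,y)=f(x)-f(y)$ with $f\in C(Y,\R)$.
\end{definition}

\begin{lemma}\label{L:GH}
The pair $(Y,\cF)$ has the Gottschalk--Hedlund property if and only if $C(Y,\R)$ is boundedly complete for $\cF$.
\end{lemma}

\begin{proof}
A bounded Cauchy sequence $(f_j)$ defines a bounded cocycle $c(x,y)=\lim_j(f_j(x)-f_j(y))$. The sequence converges to $f$ exactly when $c(x,y)=f(x)-f(y)$. So it suffices to show that every cocycle $c$ with $|c|\leq1$ arises from such a sequence.

Fix $F\in\cF$ and $\eta>0$. On $Y\times[-2,2]$, consider the tolerance that relates $(x,s)$ to $(y,s+c(x,y))$ for $(x,y)\in F$. Its powers change the second coordinate by at most $1$. By Lemma \ref{L:urysohn}, there is a continuous $h:Y\times[-2,2]\to[0,1]$ that is $0$ for $s\leq-1$, is $1$ for $s\geq1$, and differs by at most $\eta$ at related points. Extend $h$ by $0$ for $s<-2$ and by $1$ for $s>2$. Then $|h(x,s)-h(y,s+c(x,y))|\leq\eta$ for all $(x,y)\in F$ and $s\in\R$.

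Put $f(x)=\int_{-2}^2h(x,s)\,ds$, so that $0\leq f\leq4$. For $|t|\leq1$ we have $\int_{-2}^2h(y,s+t)\,ds=f(y)+t$. Therefore $|f(x)-f(y)-c(x,y)|\leq4\eta$ on $F$. Letting $F$ increase and $\eta\to0$ gives the required sequence.
\end{proof}

We pass from $X=\Prim(A)$ to a Hausdorff space as follows. The Fell topology on the closed subsets $K$ of $X$ is generated by the conditions that $K$ meet a given open set and that $K$ miss a given compact set. It is compact and Hausdorff \cite{Fell}. The \emph{Fell compactification} $\widehat X$ is the closure of $\{\overline{\{P\}}:P\in X\}$ in this topology.

Every $K\in\widehat X$ is nonempty, since $X$ is compact. It satisfies $K\times K\subseteq R_1$, since two open sets that meet $K$ both meet some $\overline{\{P\}}$, and so both contain $P$. By local compactness, $\{(P,K):P\in K\}$ is closed in $X\times\widehat X$. Hence, for $F\in\cF_\alpha$,
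\[
\widehat F=\{(K,L):(K\times L)\cap F\neq\varnothing\}
\]
is a tolerance on $\widehat X$, and $(\widehat F)^2\subseteq\widehat{F^3}$. These tolerances form a scale $\widehat\cF_\alpha$.

\begin{theorem}\label{T:cocycle}
One has $\ell(A)\leq\alpha+1/2$ if and only if $(\widehat X,\widehat\cF_\alpha)$ has the Gottschalk--Hedlund property.
\end{theorem}

\begin{proof}
By \eqref{E:complete} and Lemma \ref{L:GH}, we must show that $A_\sa$ is boundedly complete if and only if $C(\widehat X,\R)$ is. On their direct sum consider the seminorm
\[
\rho(a,f)=\sup\{\|a_P-f(K)\|:K\in\widehat X,\ P\in K\}.
\]
It satisfies
\begin{equation}\label{E:rho}
\rho(a,0)=\|a\|,\qquad\rho(0,f)=\|f\|,\qquad|p_F(a)-p_{\widehat F}(f)|\leq\rho(a,f).
\end{equation}
Put $S=R_1^2$. We claim that:
\begin{enumerate}
\item[(a)] if $2p_S(a)<\theta$, then $\rho(a,f)\leq\theta$ for some $f$;
\item[(b)] if $2p_{\widehat S}(f)<\theta$, then $\rho(a,f)\leq\theta$ for some $a$.
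\end{enumerate}
For (a), take $f(K)=\sup_KM_a$. It is continuous because the sets $\{M_a>t\}$ are open and the sets $\{M_a\geq t\}$ are compact. The estimate follows from $K\times K\subseteq R_1$. For (b), let $g(P)$ and $h(P)$ be the maximum and the minimum of $f$ on $\{K:P\in K\}$. The sets $\{g\geq t\}$ and $\{h\leq t\}$ are closed, being projections of closed sets along $\widehat X$. Also $g(P)-h(Q)<\theta$ on $S$. Lemma \ref{L:insertion} with $F=R_1$ and $n=1$ gives the required $a$.

Suppose that $C(\widehat X,\R)$ is boundedly complete, and let $(a_j)$ be a bounded Cauchy sequence in $A_\sa$. We may pass to a subsequence with $2p_S(a_{j+1}-a_j)<2^{-j}$. Applying (a) to these differences and summing, we find $f_j$ such that the pairs $(a_j,f_j)$ form a $\rho$-Cauchy sequence. By \eqref{E:rho}, $(f_j)$ is bounded and Cauchy, so it has a limit $f$. By (b) there are $b_j\in A_\sa$ with $\rho(b_j,f-f_j)\to0$. The pairs $(a_j+b_j,f)$ are then $\rho$-Cauchy, so $a_j+b_j$ converges in norm to some $a\in A_\sa$. By \eqref{E:rho}, $p_F(b_j)\to0$ for every $F\in\cF_\alpha$. Hence $a$ is a limit of $(a_j)$. The converse is the same argument with (a) and (b) interchanged.
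\end{proof}

Theorems \ref{T:equality}, \ref{T:ordinal}, \ref{T:minimal}, and \ref{T:cocycle} together give the following.

\begin{corollary}\label{C:invariance}
Let $A$ and $B$ be separable unital C*-algebras with homeomorphic primitive spectra. Then $\ell(A)=\ell(B)$. If both have outer derivations, their derivation lengths and automorphism lengths all coincide.
\end{corollary}

\section{Realization}\label{S:realization}

In this section we construct algebras of every admissible length. By a \emph{graph} we mean a nonempty zero-dimensional compact metrizable space $Y$ together with a tolerance $R$.

\subsection{The algebra of a graph}

The next construction is a variant of the familiar algebras of sequences of $2\times2$ matrices that are diagonal at infinity.

\begin{proposition}\label{P:algebra}
For every graph $(Y,R)$ there is a separable unital AF algebra $A_Y$ that has an outer derivation, has only irreducible representations of dimension at most $2$, and satisfies, for $1\leq\alpha<\omega_1$:
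\begin{enumerate}
\item $\ell(A_Y)\leq\alpha$ if and only if $R_\infty\in\cF_\alpha$;
\item $\ell(A_Y)\leq\alpha+1/2$ if and only if $(Y,\cF_\alpha)$ has the Gottschalk--Hedlund property;
\item $\ell(A_Y)\leq\alpha+1/2+\varepsilon$ if and only if $Y$ is almost $\alpha$-minimal.
\end{enumerate}
Here $R_\infty$ and $\cF_\alpha$ are computed in $(Y,R)$.
\end{proposition}

\begin{proof}
Choose a sequence $(x_k,y_k)$ in $R$, every tail of which is dense in $R$. Define $\iota:C(Y)\to\ell_\infty(\N,M_2)$ by $\iota(f)_k=\mathrm{diag}(f(x_k),f(y_k))$, and put
\[
J=c_0(\N,M_2),\qquad A_Y=J+\iota(C(Y)).
\]
Then $A_Y/J\cong C(Y)$. So $\Prim(A_Y)=\N\sqcup Y$, where $Y$ is closed and every point of $\N$ is clopen. The algebra is AF, because finitely many summands of $J$ and the image of a finite-dimensional subalgebra of $C(Y)$ span a finite-dimensional subalgebra. For $t\in\ell_\infty(\N,\R)$, the sequence $(it_ke_{11})_k$ implements a *-derivation of $A_Y$ of norm $\|t\|_\infty$. Thus $\aut(A_Y)$ is not separable, and there are outer derivations.

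If $(x,y)\in R$, then a subsequence of $(x_k,y_k)$ converges to $(x,y)$, and the corresponding points of $\N$ converge to both $x$ and $y$ in $\Prim(A_Y)$. If $(x,y)\notin R$, choose clopen sets $U\ni x$ and $V\ni y$ with $(U\times V)\cap R=\varnothing$. The open subsets of $\Prim(A_Y)$ where $\iota(1_U)$ and $\iota(1_V)$ do not vanish are then disjoint. So the closure of the diagonal of $\Prim(A_Y)$ is $\Delta_\N\cup R$. By induction, the connecting relations of $\Prim(A_Y)$ are $\Delta_\N\cup R_\beta$. Likewise, its smallest closed equivalence relation is $\Delta_\N\cup R_\infty$. Now (1) and (3) follow from Theorems \ref{T:ordinal} and \ref{T:minimal}.

For (2), put $q(a)=\sup_k\dist(a_k,\C)$. For $b\in J_\sa$, $f\in C(Y,\R)$, and $F\in\cF_\alpha$,
\[
p_{\Delta_\N\cup F}(b+\iota(f))=\max\{q(b+\iota(f)),p_F(f)\},\qquad q(\iota(f))\leq p_F(f).
\]
This seminorm is therefore equivalent to $q(b)+p_F(f)$. Every $q$-Cauchy sequence in $J_\sa$ has a limit there, since its traceless parts converge in norm. So $(A_Y)_\sa$ is boundedly complete if and only if $C(Y,\R)$ is. Apply \eqref{E:complete} and Lemma \ref{L:GH}.
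\end{proof}

\subsection{Products}

The product of finitely or countably many graphs $(Y^{(k)},R^{(k)})$ is the space $\prod_kY^{(k)}$, in which two points are related when all their coordinates are.

\begin{lemma}\label{L:operations}
\begin{enumerate}
\item In a product, $R_\beta=\prod_kR^{(k)}_\beta$ for every successor $\beta$.
\item Let $(Y,R)$ be a graph, $D\subseteq Y\times Y$ a finite symmetric set, and $R'=R\cup D$. Then each $R'_\beta$ is contained in a power of $R_\beta\cup D$, and $E'_\alpha$ is the equivalence relation generated by $E_\alpha\cup D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $R_\beta$ and $R'_\beta$ hold for $\beta=1$. Assume them for all successors $\beta\leq\alpha$.

(1) The relation $E_\alpha$ is contained in $\prod_kE_\alpha^{(k)}$. It contains the pairs in this product that differ in only finitely many coordinates. So its closure is $\prod_kR^{(k)}_{\alpha+1}$.

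(2) The description of $E'_\alpha$ follows from the inductive hypothesis. Thus $E'_\alpha$ is the union of $E_\alpha$ and of finitely many sets $E_\alpha[s]\times E_\alpha[t]$, where $s$ and $t$ are $E'_\alpha$-equivalent endpoints of pairs in $D$. The closure of such a set lies in $R_{\alpha+1}[s]\times R_{\alpha+1}[t]$, and $(s,t)$ lies in a power of $R_{\alpha+1}\cup D$. This gives the assertion for $\alpha+1$.
\end{proof}

We say that a graph $Y$ is an \emph{$\alpha$-product} if it is a product of a sequence of $\alpha$-bounded graphs and is not itself $\alpha$-bounded.

\begin{lemma}\label{L:product}
Let $Y$ be an $\alpha$-product. Then $Y$ is $\alpha$-minimal, $E_\alpha\neq R_{\alpha+1}=Y\times Y$, and $(Y,\cF_\alpha)$ has the Gottschalk--Hedlund property.
\end{lemma}

\begin{proof}
Let $T_m$ be the set of pairs that agree outside the first $m$ coordinates, and let $T=\bigcup_mT_m$. By Lemma \ref{L:operations}(1), each $F\in\cF_\alpha$ is a product of tolerances, so $T\cap F$ is dense in $F$. Since the factors are $\alpha$-bounded, each $T_m$ is contained in a member of $\cF_\alpha$. Every nonempty open set $O$ satisfies $T_m[O]=Y$ for some $m$. Hence $Y$ is $\alpha$-minimal and $R_{\alpha+1}=Y\times Y$.

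Each $F\in\cF_\alpha$ has infinitely many factors that are not the full relation, since otherwise $Y$ would be $\alpha$-bounded. Assign to the countably many $F$ distinct such coordinates, and choose $x,y\in Y$ that are unrelated in the coordinate assigned to each $F$. Then $(x,y)\notin E_\alpha$.

Let $c$ be a bounded cocycle, put $s=\sup_Tc$, and fix $\eta>0$. Choose $l$ and $(x,y)\in T_l$ with $c(x,y)>s-\eta$. For $w\in Y$, let $w^x$ be obtained by replacing the first $m$ coordinates of $w$ with those of $x$, and define $w^y$ likewise. By continuity of $c$ on $T_l$, we can fix $m\geq l$ so large that $c(w^x,w^y)>s-\eta$ for all $w$. For $(w,v)\in T$,
\[
c(w^y,v^y)=c(w^x,v^y)-c(w^x,w^y)<\eta,
\]
and so $|c(w^y,v^y)|<\eta$ by antisymmetry. The continuous function $f_\eta(w)=c(w,w^y)$ therefore satisfies
\[
|c(w,v)-f_\eta(w)+f_\eta(v)|\leq\eta
\]
on $T$, and by density on every $F\in\cF_\alpha$. Since $T$ is dense in $Y\times Y$, the oscillation of $f_\eta-f_{\eta'}$ on $Y$ is at most $\eta+\eta'$. After subtracting constants, the $f_\eta$ converge uniformly as $\eta\to0$. Their limit $f$ satisfies $c(w,v)=f(w)-f(v)$.
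\end{proof}

\begin{lemma}\label{L:existence}
For every $1\leq\alpha<\omega_1$ there is an $\alpha$-product $Y_\alpha$.
\end{lemma}

\begin{proof}
Let $Y_1$ be the product of the paths $\{0,\dots,k\}$, in which $i$ and $j$ are related when $|i-j|\leq1$.

For a limit $\lambda$, let $Y_\lambda=\prod_kY_{\alpha_k}$, where $\alpha_k$ increases to $\lambda$. By Lemma \ref{L:product}, the factor $Y_{\alpha_k}$ is $(\alpha_k+1)$-bounded, hence $\lambda$-bounded. Since it is not $\alpha_k$-bounded, the product is not $\lambda$-bounded.

Given $Y_\alpha$, choose $(x,y)\notin E_\alpha$. Let $Y^{(k)}$ be the disjoint union of copies of $Y_\alpha$ numbered $0,\dots,k$, where we also relate the point $y$ of each copy with the point $x$ of the next one. By Lemma \ref{L:operations}(2), every $E_\alpha$-class of $Y^{(k)}$ lies in one copy or in two consecutive copies. So $R_{\alpha+1}$ only relates points in equal or consecutive copies. It is the full relation on each copy, by Lemma \ref{L:product}. Thus $Y^{(k)}$ is $(\alpha+1)$-bounded, but $R_{\alpha+1}^n$ is not the full relation for $n<k$. Therefore $Y_{\alpha+1}=\prod_kY^{(k)}$ is an $(\alpha+1)$-product.
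\end{proof}

\subsection{The range of the invariants}

\begin{theorem}\label{T:range}
The pairs $(\ell_\aut(A),\ell_\Aut(A))$, for $A$ a separable unital C*-algebra, are exactly $(0,0)$, $(0,1/2)$, and the pairs $(\xi,\xi)$ where $\xi\in\omega_1^{\Ph}$ is at least $1$ and is not a limit ordinal. Each such pair $(\xi,\xi)$ is attained by an AF algebra whose irreducible representations have dimension at most $2$.
\end{theorem}

\begin{proof}
No other pair occurs, by Theorems \ref{T:known}, \ref{T:equality}, and \ref{T:ordinal}. The algebra $C[0,1]$ gives $(0,0)$. The CAR algebra is simple and unital, so it has only inner derivations, and it does not have continuous trace. By Theorem \ref{T:known} it gives $(0,1/2)$.

For the remaining pairs it suffices, by Theorem \ref{T:equality}, to find a graph $Y$ with $\ell(A_Y)=\xi$. We use Proposition \ref{P:algebra} throughout. A one-point graph gives $\xi=1$. Let $\alpha\geq1$.

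\emph{The value $\alpha+1/2$.} Take $Y=Y_\alpha$. By Lemma \ref{L:product}, $(Y,\cF_\alpha)$ has the Gottschalk--Hedlund property, while $R_\infty=Y\times Y\notin\cF_\alpha$.

\emph{The value $\alpha+1/2+\varepsilon$.} Choose $(x,y)\notin E_\alpha$ in $Y_\alpha$, and add $D=\{(x,y),(y,x)\}$ to its tolerance. The new graph is still $\alpha$-minimal, so the length is at most $\alpha+1/2+\varepsilon$. By Lemma \ref{L:urysohn}, there are continuous $f_j:Y_\alpha\to[0,1]$ such that $f_j(x)=0$, $f_j(y)=1$, and $p_F(f_j)\to0$ for all $F$ in the original scale $\cF_\alpha$. Since $p_{F\cup D}(f_i-f_j)=p_F(f_i-f_j)$, Lemma \ref{L:operations}(2) shows that $(f_j)$ is Cauchy for the new scale. A limit $f$ would be constant on $E_\alpha$-classes, hence constant, and would also satisfy $f(y)-f(x)=1$. So there is no limit, and by Lemma \ref{L:GH} the length exceeds $\alpha+1/2$.

\emph{The value $\alpha+1$.} Take the product of $Y_\alpha$ with the Cantor space, the latter carrying the diagonal tolerance. Then $R_{\alpha+1}$ is the closed equivalence relation with classes $Y_\alpha\times\{t\}$. So it equals $R_\infty$, and the length is at most $\alpha+1$. None of these infinitely many classes is $\alpha$-bounded, whereas a set $F[L_1\cup\dots\cup L_k]$ as in Definition \ref{D:minimal} meets at most $k$ of them. Hence the graph is not almost $\alpha$-minimal, and the length is $\alpha+1$.
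\end{proof}

\begin{remark}
The added pair in the second construction has the effect of passing to a hyperplane, a device used for abstract operator ranges in \cite{L2}. Note also that the hypothesis on outer derivations in Corollary \ref{C:invariance} is needed. The algebra of the one-point graph has the same primitive spectrum as $C(\omega+1)$, but its lengths are $1$ rather than $0$.
\end{remark}

We conclude with the Borel complexity of $\Inn(A)$. A set has \emph{complexity class} $\Gamma$ if it belongs to $\Gamma$ and its complement does not. We use \cite[Theorem 1.1]{L2} in the following form. Let $N$ be a nonopen Polish subgroup of $G$, and let $\rho$ be least with $G_\rho=N$. If $\rho=0$, the class of $N$ is $\bP_1$. If $\rho=\alpha+1$, the class is $\bP_{1+\rho+1}$ when $N\notin D(\bP_2)(G_\alpha)$, and otherwise it is $\bS_{1+\rho}$ or $D(\bP_{1+\rho})$. The class $\bS_{1+\rho}$ occurs exactly when $N\in\bS_2(G_\alpha)$ if $\alpha$ is zero or a limit, and exactly when $N\in\bS_3(G_{\alpha-1})$ if $\alpha$ is a successor.

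\begin{corollary}\label{C:classes}
Let $A$ range over the separable unital C*-algebras for which $\Inn(A)$ is not open in $\Aut(A)$. The complexity classes of $\Inn(A)$ in $\Aut(A)$ are exactly
\[
\bP_1,\qquad\bS_2,\qquad\bP_{1+\sigma+1},\qquad D(\bP_{1+\sigma+1}),\qquad\bS_{\lambda+1},\qquad D(\bP_{\lambda+1}),
\]
where $\sigma$ is a countable successor ordinal and $\lambda$ is a countable limit ordinal.
\end{corollary}

\begin{proof}
The automorphism lengths $0$, $1/2$, $\sigma$, $\lambda+1/2$, and $\lambda+1/2+\varepsilon$ give, in this order, the listed classes other than $D(\bP_{1+\sigma+1})$. Suppose that the length is $\sigma+1/2$ or $\sigma+1/2+\varepsilon$. Then $\Inn(A)$ is not $\bS_3$ in $\Ph^{\sigma-1}\Aut(A)$, by Theorem \ref{T:minimal} if $\sigma\geq2$ and by Theorem \ref{T:known}(3) if $\sigma=1$. So its class is $D(\bP_{1+\sigma+1})$. By Theorem \ref{T:range}, these are exactly the lengths that occur.
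\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C. A. Akemann and G. K. Pedersen, \emph{Central sequences and inner derivations of separable C*-algebras}, Amer. J. Math. \textbf{101} (1979), 1047--1061.

\bibitem{Dix} J. Dixmier, \emph{C*-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Ell} G. A. Elliott, \emph{Some C*-algebras with outer derivations. III}, Ann. of Math. (2) \textbf{106} (1977), 121--143.

\bibitem{FS} I. Farah and S. Solecki, \emph{Borel subgroups of Polish groups}, Adv. Math. \textbf{199} (2006), 499--541.

\bibitem{Fell} J. M. G. Fell, \emph{A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space}, Proc. Amer. Math. Soc. \textbf{13} (1962), 472--476.

\bibitem{GH} W. H. Gottschalk and G. A. Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ., vol. 36, 1955.

\bibitem{KLR} R. V. Kadison, E. C. Lance, and J. R. Ringrose, \emph{Derivations and automorphisms of operator algebras. II}, J. Funct. Anal. \textbf{1} (1967), 204--221.

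\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math., vol. 156, Springer, 1995.

\bibitem{L} M. Lupini, \emph{Derivation length and automorphism length of unital C*-algebras}, arXiv:2508.21726.

\bibitem{L2} M. Lupini, \emph{Complexity classes of Polish subgroups}, arXiv:2202.01965, corrected and extended version of 25 November 2026.

\bibitem{Ren} J. Renault, \emph{Continuous bounded cocycles}, arXiv:1109.4322.

\bibitem{SR} J. Saint-Raymond, \emph{Espaces \`a mod\`ele s\'eparable}, Ann. Inst. Fourier (Grenoble) \textbf{26} (1976), 211--256.

\bibitem{Salo} V. Salo, \emph{Entropy pair realization}, arXiv:1904.01285.

\bibitem{Sol} S. Solecki, \emph{Polish group topologies}, Sets and proofs, London Math. Soc. Lecture Note Ser., vol. 258, Cambridge Univ. Press, 1999, pp. 339--364.

\bibitem{Som} D. W. B. Somerset, \emph{The inner derivations and the primitive ideal space of a C*-algebra}, J. Operator Theory \textbf{29} (1993), 307--321.

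\bibitem{Sta} J. G. Stampfli, \emph{The norm of a derivation}, Pacific J. Math. \textbf{33} (1970), 737--747.

\end{thebibliography}

\end{document}
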